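\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\pa}{\partial}
\begin{document}

\title{Generalized modified gravity models:\\ stability of de Sitter space without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is proved for the nonlinear stability of de Sitter space in every nondegenerate analytic $F(\mathrm{Riemann})$ model with a matter-radiation fluid. The perturbations have no symmetry and belong to a non-analytic Gevrey class. Two squared masses must be positive, and the characteristic roots must be real for all curvatures near the de Sitter one. The last condition is invisible to homogeneous and to linear analyses of de Sitter space. It fails for generic cubic models and for $F(R,P,Q,Q_3)$ models with a Riemann-cubed term. It holds for quadratic gravity with a Weyl-cubed term of any strength.
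\end{abstract}

\section{Introduction}

Curvature corrections to the Einstein--Hilbert action can drive an accelerated expansion, and they are also generated by quantum effects. A de Sitter solution of such a model can describe the late universe only if it is stable.

Cognola and Zerbini \cite{CZ} studied this question for an arbitrary function $F(R,P,Q,Q_3,\dots)$ of the curvature invariants. Here $P=R_{ab}R^{ab}$, $Q=R_{abcd}R^{abcd}$ and $Q_3=R^{ab}{}_{cd}R^{cd}{}_{ef}R^{ef}{}_{ab}$. They reduced the flat FRW equations with a fluid to a three-dimensional autonomous system, and discussed its critical points for several models, including cubic ones. Their analysis covers homogeneous isotropic perturbations. For $F(R)$ models, inhomogeneous linear perturbations give the same criterion \cite{FN}.

For general $F$, the linear spectrum on de Sitter space is that of a quadratic theory, with a massive scalar and a massive spin-2 field \cite{HOW,BCMV}. Anisotropic homogeneous perturbations of quadratic theories were treated in \cite{BH}. Degenerate models, which hide some of their modes on FRW backgrounds, have anisotropic instabilities \cite{DT,PDS,PM}. Nonlinear stability without symmetry is known for Einstein gravity in vacuum, with a scalar field or with a fluid \cite{Fr,Ri,RS}.

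Beyond quadratic order in the curvature, even the local Cauchy problem is delicate. Quadratic gravity is well posed \cite{No}, and so is any polynomial theory once suitable terms with more derivatives are added to it \cite{FHK}. The recent analysis \cite{TAB} covers theories whose characteristic speeds do not depend on derivatives of the metric. In an $F(\mathrm{Riemann})$ model with cubic terms, these speeds generally depend on the curvature.

Here we treat the unmodified fourth-order equations. Theorem 1 gives the exact stability criterion for every nondegenerate $F$, and Theorem 2 evaluates it for cubic models. In particular, the Riemann-cubed model of \cite{CZ} is unstable at all nondegenerate values of its couplings. The model with the Weyl-cubed counterterm of \cite{GS} is instead stable whenever both squared masses are positive. To our knowledge, no global stability theorem without symmetry has been published for a model with such a term.

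\section{The de Sitter stability issue for $F(\mathrm{Riemann})$ models}

We work in four dimensions with signature $(-+++)$. Let $F$ be a real-analytic Lorentz-invariant function of the Riemann tensor $\cR$, defined near the de Sitter value
$$(\cR_0)_{abcd}=H^2(g_{ac}g_{bd}-g_{ad}g_{bc}),\qquad H>0,\quad R_0=12H^2 .$$
With $F^{abcd}=\pa F/\pa R_{abcd}$, the field equations read
\begin{equation}\label{fe}
\cE_{ab}\equiv F_a{}^{cde}R_{bcde}-\tfrac12Fg_{ab}-2\nabla^c\nabla^dF_{acdb}=T_{ab},
\end{equation}
and $\nabla^a\cE_{ab}=0$ identically. The source is $T_{ab}=\rho[(1+w)u_au_b+wg_{ab}]$, with constant $0\le w\le1/3$.

Let $W$ be the Weyl tensor and $S$ the traceless Ricci tensor. The invariant quadratic forms in $\cR-\cR_0$ are spanned by $(R-R_0)^2$, $S^2$, $W^2$ and $W\tilde W$. Trading $S^2$ for the Gauss--Bonnet density $\mathcal G=W^2-2S^2+R^2/6$, we obtain
\begin{equation}\label{exp}
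F=F_0(R)+a_2W^2+b\,\mathcal G+\tilde b\,W\tilde W+O(|\cR-\cR_0|^3),
\end{equation}
where $F_0$ is a quadratic polynomial. We put $a_0=F_0''/2$. We assume that de Sitter space is a vacuum solution, that is $R_0F_0'(R_0)=2F_0(R_0)$, and that $F$ is \emph{nondegenerate}, that is $a_0a_2\neq0$.

On $[0,\infty)\times\mathbb T^3$ we use Gaussian coordinates and write
$$g=-dt^2+e^{2Ht}\gamma_{ij}dx^idx^j,\qquad \rho=\rho_0e^{-3(1+w)Ht+\zeta},\qquad v_i=e^{-Ht}u_i .$$
Here $\rho_0\geq0$ is a constant. The fields $\zeta$ and $v$ obey the Euler equations, which do not contain $\rho_0$. The de Sitter solution is $\gamma=1$, $\rho_0=\zeta=v=0$.

\subsection*{i. Homogeneous perturbations}

Only the first two terms of (\ref{exp}) enter the linearized equations. For an isotropic variation $\delta H$ of the Hubble rate, the Weyl term drops out and $\delta R=6(\pa_t+4H)\delta H$. The Friedmann expression $3H^2F_0'-\frac12(RF_0'-F_0)+3H\pa_tF_0'$ then gives
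\begin{equation}\label{m0}
\delta\cE_{00}=36a_0H(\pa_t^2+3H\pa_t+m_0^2)\,\delta H,\qquad m_0^2=\frac{F_0'(R_0)}{6a_0}-4H^2 .
\end{equation}
The Bianchi identity gives $H\,\delta\cE^i{}_i=-(\pa_t+3H)\delta\cE_{00}$.

For a shear $\sigma$, the quadratic Lagrangian is $e^{3Ht}\big[F_0'(R_0)|\sigma|^2+2a_2|\dot\sigma+H\sigma|^2\big]$. Varying the metric, of which $\sigma$ is the time derivative, we find
\begin{equation}\label{m2}
(\pa_t+3H)(\pa_t^2+3H\pa_t+m_2^2)\,\sigma=0,\qquad m_2^2=2H^2-\frac{F_0'(R_0)}{2a_2}.
\end{equation}
These are the known masses \cite{HOW,BCMV}. The system of \cite{CZ} detects only $m_0^2$.

\subsection*{ii. Short-wavelength perturbations}

For a covector $k$ and a symmetric tensor $h$, put
$$(k\wedge h)_{abcd}=k_ak_ch_{bd}+k_bk_dh_{ac}-k_ak_dh_{bc}-k_bk_ch_{ad}.$$
Up to a constant factor, the principal symbol of $\cE$ is the quadratic form
$$\cP(k)[h]=\tfrac12F''(\cR)[k\wedge h,k\wedge h].$$
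Its kernel contains the gauge directions $h_{ab}=k_{(a}X_{b)}$. We write $k=(\omega,\xi)$ in an orthonormal frame and set $q=\omega^2-|\xi|^2$.

We call $F$ \emph{hyperbolic} if the following holds for all $\cR$ in some neighbourhood of $\cR_0$: for real $\xi$ and non-real $\omega$, the form $\cP(k)$ is nondegenerate on spatial tensors $h$. Multiple real roots are allowed.

If $\omega q\neq0$, spatial tensors and tensors on $k^\perp$ are both complements of the gauge directions. We may therefore test $p=\cP/q^2$ on $k^\perp$. It suffices to compute for real timelike $k$, since the resulting identities continue analytically. In the rest frame of $k$, write $h=\hat h+\theta/3$ with $\hat h$ traceless. The tensor $k\wedge h/q$ has only the components $\delta R_{0i0j}=h_{ij}$, so
\begin{equation}\label{var}
\delta R=-2\theta,\quad \delta S_{00}=\frac\theta2,\quad \delta S_{0i}=0,\quad \delta S_{ij}=-\hat h_{ij}+\frac\theta6\delta_{ij},\quad \delta W_{0i0j}=\frac{\hat h_{ij}}2 ,
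\end{equation}
and $\delta W$ has no magnetic part. At $\cR_0$ this gives $p=2a_2|\hat h|^2+4a_0\theta^2$. Thus the slices are non-characteristic, and the roots are real at $\cR_0$ itself. Hyperbolicity is a condition on the cubic and higher terms of $F$.

\subsection*{iii. Arbitrary perturbations}

The Gevrey class $G^s$ is described by the Banach algebra norms
$$\|u\|_{s,L}=\sum_\alpha L^{|\alpha|}\,\alpha!^{-s}\sup|\pa_x^\alpha u| .$$
For vectors we take the largest norm of a component. For $s>1$ the class contains cut-off functions. If $s<s'$, then $\|\cdot\|_{s,L}$ controls every $\|\cdot\|_{s',L'}$, also after finitely many differentiations.

An absolute constant $s_1>1$ will be fixed in Section 3.2, and ``solution'' will mean a solution of class $G^{s_1}$. Initial data
$$d=(\gamma-1,\ \pa_t\gamma,\ \pa_t^2\gamma,\ \pa_t^3\gamma,\ \rho_0,\ \zeta,\ v)|_{t=0}$$
are \emph{admissible} if they satisfy the constraints $\cE_{0a}=T_{0a}$. Put $\delta=e^{-Ht}$ and $\gamma_{m,\alpha}=\delta^{|\alpha|}\pa_x^\alpha\pa_t^m\gamma$.

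We say that de Sitter space is \emph{stable in $G^s$} if for every $L>0$ there are $\varepsilon,C,\kappa>0$ with two properties.
\begin{description}
\item[(S1)] Admissible data with $\|d\|_{s,L}\le\varepsilon$ have a solution for all $t\ge0$, unique on every interval $[0,T]$, and $|\cR-\cR_0|+\rho\le Ce^{-\kappa t}$.
\item[(S2)] Any two such solutions satisfy $|\gamma_{m,\alpha}-\gamma'_{m,\alpha}|\le C\|d-d'\|_{s,L}$ for all $t\geq0$ and $m+|\alpha|\le3$.
\end{description}

\begin{theorem}
Let $F$ be nondegenerate, $0\le w\le1/3$ and $1<s<s_1$. De Sitter space is stable in $G^s$ if and only if
$$m_0^2>0,\qquad m_2^2>0,\qquad F\ \text{is hyperbolic}.$$
If $F$ is not hyperbolic, there are exact solutions with data arbitrarily close to the de Sitter data on which linear perturbations of wave number $n$ grow by a factor $e^{cn}$, $c>0$, in a fixed time.
\end{theorem}

\section{The dynamical system approach: the general case}

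\subsection{The autonomous system}

As in \cite{CZ}, we turn the field equations into a first-order autonomous system, but we keep the dependence on $x$. The unknown $U$ consists of $\delta$, $\varrho=\rho_0e^{-3(1+w)Ht}$, $\zeta$, $v$, $\gamma-1$, and the $\gamma_{m,\alpha}$ with $1\le m+|\alpha|\le3$. For each $\alpha\ne0$ choose $j$ with $\alpha_j>0$. We impose
\begin{equation}\label{chain}
(\pa_t+|\alpha|H)\gamma_{m,\alpha}=\begin{cases}\gamma_{m+1,\alpha},&m+|\alpha|\le2,\\ \delta\,\pa_j\gamma_{m+1,\alpha-e_j},&m+|\alpha|=3,\ \alpha\ne0 .\end{cases}
\end{equation}
In the frame $(\pa_t,\delta\pa_i)$, the components of $\cE$ depend only on the $\gamma_{m,\alpha}$ with $m+|\alpha|\le4$, and they are affine in those of order four. By nondegeneracy, $\cE_{ij}=T_{ij}$ can be solved for $\pa_t\gamma_{3,0}$. Together with the Euler equations and the equations for $\delta$ and $\varrho$, this gives
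\begin{equation}\label{sys}
\pa_tU=\delta A^j(U)\pa_jU+B(U),
\end{equation}
with $A^j$ and $B$ analytic near $U=0$.

A solution of (\ref{sys}) with admissible data solves (\ref{fe}). Indeed, by induction on $|\alpha|$ and descending induction on $m$, both $\gamma_{m,\alpha}$ and $\delta^{|\alpha|}\pa_x^\alpha\pa_t^m\gamma$ solve the same ordinary differential equation (\ref{chain}), so they agree. The tensor $C=\cE-T$ is then conserved and has $C_{ij}=0$. Hence
$$\pa_t(\sqrt{-g}\,C^0{}_i)=0,\qquad \pa_t(\sqrt{-g}\,C^0{}_0)=-\pa_j(\sqrt{-g}\,C^j{}_0),$$
and $C=0$.

Split $U=(Y,Z)$, where $Z=(\gamma-1,\zeta)$ if $w<1/3$ and $Z=(\gamma-1,\zeta,v)$ if $w=1/3$. The system has four properties.

\begin{description}
\item[(P1)] The component $\delta$ of $Y$ obeys $\pa_t\delta=-H\delta$, and otherwise appears only as the factor displayed in (\ref{sys}). Thus $(x,\delta)\to(\lambda x,\lambda\delta)$ is a symmetry.

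\item[(P2)] $B(0,Z)=0$. A constant $\gamma$ describes de Sitter space, on which a fluid at rest has constant $\zeta$. For $w=1/3$, conformal invariance shows that any constant $(\zeta,v)$ solves the Euler equations.

\item[(P3)] If $m_0^2,m_2^2>0$, all eigenvalues of $B_0=\pa_YB_Y(0)$ have negative real part. This matrix is block triangular. The variables $\delta$, $\varrho$ and $\gamma_{m,\alpha}$ with $\alpha\neq0$ give $-H$, $-3(1+w)H$ and $-|\alpha|H$. For $w<1/3$, $v$ gives $-(1-3w)H$. By (\ref{m0}) and (\ref{m2}), the remaining block gives the roots of $(\lambda+3H)(\lambda^2+3H\lambda+m^2)$ for $m^2=m_0^2,m_2^2$.

\item[(P4)] If $F$ is hyperbolic, $\xi_jA^j(U)$ has real spectrum for all real $\xi$ and all small real $U$. The fluid block decouples and has real eigenvalues. In the metric block, (\ref{chain}) shows that an eigenvector with eigenvalue $\omega\ne0$ has the form
\begin{equation}\label{vec}
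\gamma_{m,\alpha}=(\xi/\omega)^\alpha h\quad(m+|\alpha|=3),\qquad \gamma_{m,\alpha}=0\quad(m+|\alpha|\le2).
\end{equation}
The last row then says that $h$ lies in the kernel of $\cP(\omega,\xi)$, evaluated at the curvature computed from $U$. So $\omega$ is real.
\end{description}

\subsection{The conditions are sufficient}

We use two published results on $N\times N$ systems with real characteristic roots of arbitrary, variable multiplicity. Both hold for $1<s<s(N)$, with some $s(N)>1$.

\begin{description}
\item[(G1)] (Kajitani \cite{Ka}.) Let $V_0(x)$ be of class $G^s$ near $0$. Let $A^j(t,x,V)$ and $B(t,x,V)$ be of class $G^s$ near $(0,0,V_0(0))$, and let $\xi_jA^j$ have real spectrum there for all real $\xi$. Then the problem $\pa_tV=A^j\pa_jV+B$, $V(0)=V_0$, has a $G^s$ solution near the origin.

\item[(G2)] (Uniqueness and finite speed \cite{Br,CR,CNR}.) Consider a linear homogeneous first-order system with $G^s$ coefficients and real characteristic speeds of modulus less than $c$. A $G^s$ solution near a cone $\{0\le t\le\tau,\ |x-x_0|\le r-ct\}$ that vanishes at $t=0$ vanishes in the cone.
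\end{description}

Applied to a difference of solutions, (G2) gives local uniqueness for the quasilinear problem. We fix $s_1>1$ below the thresholds $s(N)$ for (\ref{sys}) and for the doubled system (\ref{double}) below. In this subsection $\|\cdot\|_L=\|\cdot\|_{s_1,L}$.

Result (G1) gives no lifespan and no bound on the loss of Gevrey radius. We first extract both from it, uniformly over all small systems.

\begin{lemma}
There is $\eta\in(0,1)$, depending only on $N$ and $s_1$, with the following property. Let $A^j(t,V)$ and $B(t,V)$ be holomorphic and bounded by $\eta$ on the polydisc $|t|<2$, $|V_i|<2$. At real points let them be real, with $\xi_jA^j$ having real spectrum. If $\|V_0\|_1\le\eta$, the problem $\pa_tV=A^j\pa_jV+B$, $V(0)=V_0$, has a solution on $[0,\eta]\times\mathbb R^3$ with $\|V(t)\|_\eta\le1$.
\end{lemma}

\begin{proof}
Suppose not. The balls $D_n$ with centres $x_n=(2^{-n},0,0)$ and radii $r_n=2^{-n-2}$ are disjoint. Choose $\chi_n$ supported in $D_n$, equal to $1$ for $|x-x_n|\le r_n/2$, with $\|\chi_n\|_1<\infty$. Choose $\eta_n\le r_n$ with $\eta_n\|\chi_n\|_1\le2^{-n}$, and let $(A_n,B_n,V_{0,n})$ be a counterexample for $\eta=\eta_n$.

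Call a point $y$ \emph{good} if the $n$-th problem has a solution for $0\le t\le\eta_n$, $|x-y|<r_n/2$, with
\begin{equation}\label{good}
|\pa_x^\alpha V|\le\tfrac18(2\eta_n)^{-|\alpha|}\alpha!^{s_1}\quad\text{for all }\alpha .
\end{equation}
In time $\eta_n$ signals travel a distance $O(\eta_n^2)$, which is less than $r_n/4$ for large $n$. If every point were good, by (G2) the local solutions would agree on the balls of radius $r_n/4$. They would define a solution on $\mathbb R^3$, with $\|V\|_{\eta_n}\le1$ by (\ref{good}). So for large $n$ some point is not good, and after a translation we may take it to be $x_n$.

Now form the single problem with
$$A^j=\sum\chi_n(x)A_n^j,\qquad B=\sum\chi_n(x)B_n,\qquad V_0=\sum\chi_nV_{0,n}.$$
Its coefficients and data are of class $G^{s_1}$. Its characteristic roots are real, because at most one term is present at each $x$. By (G1) it has a solution near the origin, with $|\pa_x^\alpha V|\le K^{|\alpha|+1}\alpha!^{s_1}$ for some $K$. Since $V_0(0)=0$, we have $|V|\le1/8$ in a smaller neighbourhood. For large $n$, this neighbourhood contains $[0,\eta_n]\times D_n$ and (\ref{good}) holds. So $x_n$ is good, a contradiction.
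\end{proof}

The expansion restores the radius lost in Lemma 1. We exploit this by alternating evolution and rescaling, in the spirit of the renormalization-group proofs of \cite{BKL}. The dominance of the homogeneous dynamics at late times is familiar from \cite{St,Ri}.

\begin{proposition}
Suppose that a system of the form (\ref{sys}) satisfies (P1) and (P2), that $B_0$ has spectrum in $\operatorname{Re}\lambda<0$, and that $\xi_jA^j(U)$ has real spectrum for small real $U$. There is $\varepsilon_0>0$ such that data with $\|U(0)\|_1\le\varepsilon_0$ have a global solution, with $|Y|\le Ce^{-\kappa t}$ and $|Z|\le C$.
\end{proposition}

\begin{proof}
Choose $T$ with $|e^{TB_0}|\le\eta/8$, and then a small $\mu>0$. Constants $C_T$ do not depend on $\mu$. Put $y=\|Y(0)\|_1$ and $z=\|Z(0)\|_1$, and assume
\begin{equation}\label{small}
y\le\mu^2,\qquad z\le\eta\mu .
\end{equation}
If $y=0$ the solution is constant in time. Otherwise substitute
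$$t=Tt'/\eta,\qquad Y=(y/\eta)\,e^{tB_0}V_Y,\qquad Z=\mu V_Z ,$$
so that $\|V(0)\|_1\le\eta$. On the polydisc of Lemma 1, (P1) and (P2) give
$$|\delta A^j|\le C_Ty,\qquad |B_Y-B_0Y|\le C_Ty\mu,\qquad |B_Z|\le C_Ty .$$
Hence all coefficients in the equation for $V_Y$ are bounded by $C_T\mu$, and those in the equation for $V_Z$ by $C_Ty/\mu\le C_T\mu$. The new principal matrix is conjugate to a real multiple of the old one. For small $\mu$, Lemma 1 gives a solution for $0\le t\le T$ with $\|V\|_\eta\le1$.

Expand the coefficients in power series and use the algebra property, together with $\|\pa_jV\|_{\eta/2}\le C\|V\|_\eta$. This yields
$$\|\pa_{t'}V_Y\|_{\eta/2}\le C_T\mu,\qquad \|\pa_{t'}V_Z\|_{\eta/2}\le C_Ty/\mu .$$
If $C_T\mu\le\eta$, integration gives
$$\|Y(T)\|_{\eta/2}\le2|e^{TB_0}|\,y\le\eta y/4,\qquad \|Z(T)\|_{\eta/2}\le z+C_Ty .$$
Now apply the symmetry (P1) with $\lambda=2/\eta$. It turns the norm $\|\cdot\|_{\eta/2}$ into $\|\cdot\|_1$ and multiplies only the component $\delta$, by $2/\eta$. The new data satisfy $y'\le y/2$ and $z'\le z+C_Ty$.

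After $n$ steps, $y_n\le2^{-n}y$ and $z_n\le z+2C_Ty$. So (\ref{small}) persists if $\varepsilon_0$ is small. During the $n$-th step $|Y|\le C_Ty_n$ and $|Z|\le\mu$, which proves the claim.
\end{proof}

Assume now the three conditions of Theorem 1, and lift the data to $\mathbb R^3$. By (P1) we may rescale $x$ so that $\delta(0)=\varepsilon_0$. Since $s<s_1$, the other components of $U(0)$ have $\|\cdot\|_1\le C\|d\|_{s,L}$. Proposition 1 gives a global solution, which is unique, and therefore periodic, by (G2). As $|\cR-\cR_0|+\rho\le C|Y|$, we obtain (S1).

For (S2), take two solutions $U\ne U'$, which share the same $\delta$. Write $U'=U+\nu X$ with $\nu=\|U'(0)-U(0)\|_1/\varepsilon_0$. Then $\pa_t\nu=0$ and
\begin{equation}\label{double}
\pa_tX=\delta A^j(U')\pa_jX+\delta\,\frac{A^j(U')-A^j(U)}{\nu}\,\pa_jU+\frac{B(U')-B(U)}{\nu}.
\end{equation}
Equations (\ref{sys}) and (\ref{double}) form an analytic system for $(U,X,\nu)$, with block triangular principal matrix. It satisfies the hypotheses of Proposition 1, with decaying variables $(Y,X_Y)$ and neutral variables $(Z,X_Z,\nu)$. We take $\varepsilon_0$ small enough for both systems, and the data so small that $\nu\le\varepsilon_0$. Then $X$ is bounded for all time, and $|U'-U|\le C\nu\le C\|d-d'\|_{s,L}$. This is (S2).

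\subsection{The conditions are necessary}

Suppose first that $m_0^2\le0$ or $m_2^2\le0$. The corresponding polynomial $\lambda^2+3H\lambda+m^2$ has a root $\lambda\ge0$. There is then a homogeneous linear perturbation whose time derivative is $e^{\lambda t}h$, with $h$ pure trace or traceless. It is unbounded and satisfies the linearized constraints.

By (\ref{m0}) and the implicit function theorem, $\cE_{00}=0$ can be solved for the trace of $\pa_t^3\gamma$. Also $\cE_{0i}=0$ for homogeneous data, by the symmetry $x\to-x$. So this perturbation is tangent to a family of admissible vacuum data. Differentiating (S2) along the family would make it bounded, a contradiction.

For the third condition we need a quantitative form of the Lax--Mizohata theorem \cite{LM}; for nonlinear versions see \cite{Me}. We include a proof.

\begin{lemma}
Let $A^j(t,x)$ and $B(t,x)$ be periodic in $x$, and holomorphic and bounded for $|t|<t_0$, $|\operatorname{Im}x^j|<2r$. Suppose that $\xi\in\mathbb Z^3$ and $\xi_jA^j(0,0)e=\omega e$, with $e\neq0$ and $\operatorname{Im}\omega<0$. Let $e_n\to e$. For every sufficiently small $t_1>0$ there is $c>0$ such that the solutions of
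$$\pa_tV=A^j\pa_jV+BV,\qquad V(0)=e_n\,e^{in\xi\cdot x},$$
satisfy $\sup_x|V(t_1,x)|\ge e^{cn}$ for large $n$.
\end{lemma}

\begin{proof}
We may assume $r\le1/4$. Write $V=e^{in\xi\cdot x}\tilde V$. By Cauchy's inequality, the $l$-th term of the Picard series for $\tilde V$ is bounded by $C(Ct)^l(n+l/r)^l/l!$ on $|\operatorname{Im}x^j|\le r$. Hence $|\tilde V|\le Ce^{C_1nt}$ there, on a time interval independent of $n$.

Put $M=i\xi_jA^j(0,0)$. Choose $\lambda\in(0,-\operatorname{Im}\omega)$ that is not the real part of an eigenvalue of $M$. Solving Lyapunov's equation on the stable and unstable subspaces of $M-\lambda$ gives a Hermitian matrix $J$ with
$$J(M-\lambda)+(M-\lambda)^*J\ge2 .$$
Evaluating this on $e$ shows that $e^*Je>0$.

Let $\phi=\sum_j(1-\cos x^j)$ and $u=e^{-\epsilon n\phi}\tilde V$, with $\epsilon>0$ small. On the strip, $\operatorname{Re}\phi\ge-3(\cosh r-1)\ge-r/2$. So the Fourier coefficients obey
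$$|\hat u(l)|\le C\exp(C_1nt+\epsilon nr/2-r|l|).$$
For $t\le t_1$, with $t_1$ small depending on $\epsilon$, the frequencies $|l|\ge\epsilon n$ are therefore exponentially small. In $L^2(\mathbb T^3)$ this gives $\|\nabla u\|\le\epsilon n\|u\|+Ce^{-cn}$.

Choose a neighbourhood of $x=0$ in which $|i\xi_jA^j-M|\le\epsilon$ for small $t$. Outside it $\phi$ is bounded below by a positive constant, so $|u|\le Ce^{-cn}$ there after reducing $t_1$. Consequently
$$\|\pa_tu-nMu\|\le C_2(\epsilon n+1)\|u\|+Ce^{-cn},$$
with $C_2$ independent of $\epsilon$. Fix $\epsilon$ with $C_2|J|\epsilon\le1/2$. For large $n$,
$$\frac{d}{dt}\langle Ju,u\rangle\ge2\lambda n\langle Ju,u\rangle-Ce^{-cn}.$$
Initially $\langle Ju,u\rangle\ge c'n^{-3/2}$, so $\|u(t_1)\|\ge c''n^{-3/4}e^{\lambda nt_1}$. Finally, $|V|\ge|u|$ for real $x$.
\end{proof}

Suppose now that $F$ is not hyperbolic. We use the fluid to solve the constraints. Start from $\gamma=1$, $\pa_t\gamma=\pa_t^2\gamma=0$, and $\pa_t^3\gamma$ a small constant multiple of the identity. The initial curvature is exactly $\cR_0$. By (\ref{m0}), the multiple can be chosen so that $\cE_{00}=\rho_0$ is positive and arbitrarily small.

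Near $(\rho,v)=(\rho_0,0)$, the map $(\rho,v)\mapsto T_{0a}$ has an analytic inverse. Thus all geometric data near the chosen ones extend to admissible data, and $T_{ij}=\Theta_{ij}(T_{0a},\gamma)$ with $\Theta$ analytic. The field equations become the unconstrained system
\begin{equation}\label{free}
\cE_{ij}=\Theta_{ij}(\cE_{0a},\gamma),
\end{equation}
and the Euler equations follow from $\nabla^a\cE_{ab}=0$. Since $\cE_{0a}$ does not contain $\pa_t^4\gamma$, the Cauchy--Kovalevskaya theorem applies to (\ref{free}).

Add to $\gamma$, $\pa_t\gamma$ and $\pa_t^2\gamma$ small combinations of $\sin x^i\sin x^j$, of $\sin x^i$, and of constants, respectively. At the origin these change $R_{ijkl}$, $R_{0ijk}$ and $R_{0i0j}$ independently, and they realize every curvature tensor near $\cR_0$. We can thus obtain arbitrarily small analytic admissible data for which, at the origin, $\cP(\omega,\xi)$ has a spatial kernel vector $h$ with $\operatorname{Im}\omega<0$. Having a non-real root is an open condition on the direction of $\xi$, so we may take $\xi\in\mathbb Z^3$.

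Linearize (\ref{free}) about the local analytic solution with these data, and reduce it to first order as in (\ref{chain}). By the gauge identity for $\cP$ and $\omega\neq0$, $h$ also annihilates the symbol of $\cE_{0a}$. So (\ref{vec}) is an eigenvector $e$ with eigenvalue $\omega$. The variations
$$(in\omega)^{m-3}h\,e^{in\xi\cdot x}\quad\text{of }\pa_t^m\gamma|_{t=0},\qquad m=0,\dots,3,$$
give first-order data $(e+O(1/n))e^{in\xi\cdot x}$. By Lemma 2, their real or imaginary part grows like $e^{cn}$ by time $t_1$.

This part is tangent to a family of analytic solutions with admissible data. For small values of the parameter, the family exists on a time interval independent of $n$. The derivative of its data, including the fluid variables, has norm at most $C\exp(Cn^{1/s})$. Differentiating (S2) would give $e^{cn}\le C\exp(Cn^{1/s})$ for all large $n$, which is false. Theorem 1 is proved.

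\section{Explicit examples}

The masses are read off from (\ref{exp}), so it remains to decide hyperbolicity. We write $WSS=W^{abcd}S_{ac}S_{bd}$, $S^3=S^a{}_bS^b{}_cS^c{}_a$ and $W^3=W^{ab}{}_{cd}W^{cd}{}_{ef}W^{ef}{}_{ab}$.

\begin{theorem}
Let $F$ be nondegenerate.
\begin{enumerate}
\item[(a)] Let $F$ be an analytic function of $R,S^2,W^2,S^3,WSS,W^3$. Let $c_1,c_2,c_3$ be its derivatives with respect to the last three arguments at $\cR_0$. If $c_2(c_2+6c_3)\ne0$, then $F$ is not hyperbolic. This includes every $F(R,P,Q,Q_3)$ with $\pa F/\pa Q_3\ne0$ at $\cR_0$.
\item[(b)] Let $F=f(R)+\beta(R)W^2+c\,W^3$, and put
$$\Delta=3c^2+16\,\frac{a_2}{a_0}\,\beta'(R_0)^2 .$$
Then $F$ is hyperbolic if $\Delta>0$ or if $\beta$ is constant. It is not hyperbolic if $\Delta<0$.
\item[(c)] $F=f(R)+bW^2+c\,\mathcal K$ is hyperbolic, where
$$\mathcal K=WSS-\tfrac23S^3-\tfrac16W^3-\tfrac1{12}RW^2-\tfrac13RS^2 .$$
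\end{enumerate}
\end{theorem}

Parts (b) and (c) have $c_2=0$ and $c_2+6c_3=0$, respectively. So neither factor can be dropped from the condition in (a).

In the rest frame of $k$, let $\varphi=S_{00}$, let $\Sigma$ be the traceless part of $S_{ij}$, and let $E_{ij}=W_{0i0j}$. We have $W_{ikjl}=\delta_{ij}E_{kl}+\delta_{kl}E_{ij}-\delta_{il}E_{kj}-\delta_{kj}E_{il}$. Hence
$$W^{abcd}S_{ac}S'_{bd}=\tfrac43(\varphi\,E\cdot\Sigma'+\varphi'E\cdot\Sigma)-2\tr(E\Sigma\Sigma'),$$
provided that at most one of the three tensors has components with an odd number of time indices. Inserting (\ref{var}), we find the contributions of the cubic invariants to $p$:
\begin{equation}\label{table}
\begin{array}{rl}
RW^2:&2R|\hat h|^2-16\,\theta\,E\cdot\hat h,\\[3pt]
RS^2:&R(|\hat h|^2+\frac13\theta^2)+4\theta\,\Sigma\cdot\hat h-\frac83\varphi\theta^2,\\[3pt]
S^3:&3\tr(\Sigma\hat h^2)+\varphi|\hat h|^2-\theta\,\Sigma\cdot\hat h-\frac23\varphi\theta^2,\\[3pt]
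WSS:&2\tr\big((\Sigma-E)\hat h^2\big)-\frac43\varphi|\hat h|^2+\frac23\theta\,(\Sigma-2E)\cdot\hat h,\\[3pt]
W^3:&-12\tr(E\hat h^2).
\end{array}
\end{equation}

To detect non-real roots we use a family of curvatures that tends to $\cR_0$ as $\epsilon\to0$. In a fixed frame, take $R=R_0$ and $S_{33}=-S_{11}=\epsilon\varphi_0$. Take $W$ purely electric, with $W_{0101}=-W_{0202}=\epsilon\psi_0/2$ and $W_{0103}=\sqrt\epsilon\,\chi_0$. The other components of $S$ and of the electric part vanish.

Let $k$ be the vector $(\omega,0,0,1)$ with $\omega^2=1+\epsilon z$. Boost to its rest frame and let $\epsilon\to0$. Locally uniformly for $z\notin(-\infty,0]$, we obtain
\begin{equation}\label{test}
\varphi=\frac{\varphi_0}{z},\quad \Sigma=\frac\varphi3\operatorname{diag}(-1,-1,2),\quad
E=\begin{pmatrix}\psi_0/z&0&\chi_0/\sqrt z\\0&-\psi_0/z&0\\ \chi_0/\sqrt z&0&0\end{pmatrix}.
\end{equation}
Suppose that a factor of $\det p$ has an isolated non-real zero $z$ in this limit. By Hurwitz's theorem it has one for all small $\epsilon$, and then $F$ is not hyperbolic.

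\subsection*{(a) Generic cubic terms and $F(R,P,Q,Q_3)$}

The test curvature and $k$ are invariant under $x^2\to-x^2$. The odd components $(h_{12},h_{23})$ therefore decouple. The first variation of every invariant vanishes on them, so only the first derivatives of $F$ contribute.

Put $\lambda=2c_2+12c_3$. By (\ref{table}) and (\ref{test}), the limiting odd block is
$$\begin{pmatrix}4a_2-4c_2\varphi_0/z&-\lambda\chi_0/\sqrt z\\[2pt] -\lambda\chi_0/\sqrt z&4a_2+\big[(3c_1-2c_2)\varphi_0+\lambda\psi_0\big]/z\end{pmatrix}.$$
Since $c_2\lambda\ne0$, we may choose
$$\varphi_0=-a_2/c_2,\qquad \lambda\psi_0=-(3c_1+2c_2)\varphi_0,\qquad \lambda\chi_0=4a_2 .$$
The determinant becomes $16a_2^2(z^2+z+1)/z^2$, which has non-real zeros.

Finally, $P$ and $Q$ are polynomials in $R,S^2,W^2$, and $Q_3$ equals $W^3+6\,WSS$ plus such a polynomial. For $F(R,P,Q,Q_3)$ this gives $c_2(c_2+6c_3)=72(\pa F/\pa Q_3)^2$. This proves (a).

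\subsection*{(b) The Weyl-cubed models}

By (\ref{var}) and (\ref{table}),
$$\frac{p}{2\beta}=|\hat h|^2+\lambda_1\tr(E\hat h^2)+2\lambda_2\,\theta\,E\cdot\hat h+\lambda_3\theta^2,$$
where $\lambda_1=-6c/\beta$, $\lambda_2=-4\beta'/\beta$ and $\lambda_3=(f''+\beta''W^2)/\beta$. Put $y=\lambda_2^2/\lambda_3$, $e_2=-\frac12\tr E^2$ and $e_3=\det E$.

Diagonalize $E$, with eigenvalues $E_i$. The off-diagonal components of $h$ decouple and contribute the factors $1-\lambda_1E_i/2$. With $n_i=1+\lambda_1E_i$, the diagonal components contribute
$$\lambda_3\sum_{i<j}n_in_j-\lambda_2^2\sum_{\rm cyclic}n_1(E_2-E_3)^2=\lambda_3(3+\lambda_1^2e_2)+\lambda_2^2(6e_2+9\lambda_1e_3).$$
Up to a nonzero factor, therefore,
\begin{equation}\label{fact}
\det p=\det(1-\tfrac12\lambda_1E)\,(1+\ell_2e_2+\ell_3e_3),\qquad \ell_2=\tfrac13\lambda_1^2+2y,\quad \ell_3=3\lambda_1y .
\end{equation}
The coefficients satisfy
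\begin{equation}\label{disc}
27(\ell_2^3-\ell_3^2)=(\lambda_1^2-3y)^2(\lambda_1^2+24y),
\end{equation}
and $\lambda_1^2+24y=12\Delta/a_2^2$ at $\cR_0$.

The first factor in (\ref{fact}) is the Fresnel polynomial of light coupled to the Weyl tensor \cite{DH}. The next lemma covers both factors.

\begin{lemma}
If $W$ is small enough and $|\vartheta|\le1$, then $1+e_2+\vartheta e_3\neq0$ for real $\xi$ and non-real $\omega$.
\end{lemma}

\begin{proof}
The case $\xi=0$ is immediate, so we take $k=(\omega,0,0,1)$. Changing the sign of $W$ if necessary, we assume $\vartheta\ge0$. Let $D=\operatorname{diag}(\sqrt q,\sqrt q,1)$ and $M=D(1+E)D$. For $A,B=1,2$,
$$M_{AB}=q\delta_{AB}+W_{aAbB}k^ak^b,\qquad M_{A3}=W_{aA03}k^a,\qquad M_{33}=1+W_{0303}.$$
This matrix is polynomial in $\omega$, and real symmetric for real $\omega$. Thus $\Pi_1=\det M=q^2(1+e_2+e_3)$ is a quartic in $\omega$. So is $\Pi_0=q^2(1+e_2)$, its part of degree at most two in $W$.

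The quartic $\Pi_\vartheta=(1-\vartheta)\Pi_0+\vartheta\Pi_1$ is close to $q^2$, so it is positive at $\omega=0,\pm2$. It suffices to find a point of $(0,2)$ where $\Pi_0\le0$ and $\Pi_1\le0$. Then $\Pi_\vartheta$ has two roots in $(0,2)$, counted with multiplicity, and the same argument gives two in $(-2,0)$.

At $\omega=1$ the block $M_{AB}$ is traceless, because $k$ is null and $W$ is traceless. Hence $\Pi_0(1)=\det(M_{AB})\le0$. If $\Pi_1(1)\le0$ we are done.

Otherwise $M(1)$ has positive determinant and is not positive definite, so it has two negative eigenvalues. As $M(2)$ is positive definite, the middle eigenvalue vanishes at some $\omega\in(1,2)$. There $q>0$, so $E$ is real symmetric. By Sylvester's law its eigenvalues satisfy $E_1\le E_2=-1$, and hence $E_3\ge2$. At this point $\Pi_1=0$ and $e_2\le-3$, so $\Pi_0<0$.
\end{proof}

If $\Delta>0$ or $\beta$ is constant, (\ref{disc}) gives $\ell_2^3\ge\ell_3^2$ near $\cR_0$. We can then write $\ell_2=\lambda^2$ and $\ell_3=\vartheta\lambda^3$, with $\lambda$ real and bounded and $|\vartheta|\le1$. Lemma 3, applied to $\lambda W$ and to $-\lambda_1W/2$, shows that (\ref{fact}) has no non-real zero.

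If $\Delta<0$, then $y<0$ and $\ell_2^3<\ell_3^2$ at $\cR_0$. In the limit (\ref{test}), the second factor of (\ref{fact}) times $z^2$ is
$$z^2-\ell_2\chi_0^2z-\ell_2\psi_0^2+\ell_3\psi_0\chi_0^2 .$$
Its discriminant is $\ell_2^2\chi_0^4+4\ell_2\psi_0^2-4\ell_3\psi_0\chi_0^2$. If $\ell_2<0$, this is negative for $(\psi_0,\chi_0)=(1,0)$. If $\ell_2=0$ take $(\ell_3,1)$, and if $\ell_2>0$ take $(\ell_3/2\ell_2,1)$. This proves (b).

\subsection*{(c) A cubic model with quadratic cones}

In the combination $\mathcal K$, all terms of (\ref{table}) containing $E$ or $\Sigma$ cancel. We are left with
$$p=(2b-\tfrac12cR-2c\varphi)|\hat h|^2+(2f''-\tfrac19cR+\tfrac43c\varphi)\theta^2,\qquad \varphi=S^{ab}k_ak_b/q .$$
At $\cR_0$ the two coefficients equal $2a_2$ and $4a_0$. After multiplication by $q$, each is a quadratic form in $k$ close to a nonzero multiple of $q$. Its roots in $\omega$ are therefore real. This completes the proof of Theorem 2.

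\subsection*{Consequences}

\begin{description}
\item[$F=R+\alpha_1R^2+\alpha_2P+\alpha_3Q-\alpha_4Q_3$, $\alpha_4\neq0$.] For this model, \cite{CZ} reports a range of couplings with a stable de Sitter point. By Theorems 1 and 2(a), none of its nondegenerate de Sitter solutions is stable against inhomogeneous perturbations.

\item[$F=R-2\Lambda+aR^2+bW^2+c\,W^3$, $\Lambda>0$, $ab\ne0$.] Here $R_0=4\Lambda$. By Theorems 1 and 2(b), for every $c$, de Sitter space is stable if and only if
$$a>0,\qquad \frac{2\Lambda}{3}>\frac{1+8a\Lambda}{2b}.$$
This holds, for instance, whenever $a>0>b$.

\item[$F=R-2\Lambda+aR^2+bW^2+c\,WSS$, $\Lambda>0$, $abc\neq0$.] This model has the same FRW equations as the previous one, and the same linearization at de Sitter space. By Theorem 2(a) it is never stable. Thus no criterion based on the FRW system and on the linear spectrum can decide stability for general $F$.
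\end{description}

\section{Conclusion}

For nondegenerate $F(\mathrm{Riemann})$ models with a fluid, the homogeneous criterion of \cite{CZ} has been replaced by a necessary and sufficient criterion for the full nonlinear equations. Besides the two masses, it involves the reality of the characteristic roots near de Sitter space. This last condition excludes generic cubic models and admits some with a Weyl-cubed term.

Stability has been proved in Gevrey classes of index close to one, and we make no claim of stability in Sobolev spaces. In the non-hyperbolic case, instability is meant in Hadamard's sense: growth rates are unbounded and the estimate (S2) fails on a finite time interval. The equations have been treated as exact, whereas in an effective theory the growing modes may lie beyond the cutoff. Degenerate models such as $F(R,\mathcal G)$, the other critical points of \cite{CZ}, and the complete classification of cubic models with $c_2(c_2+6c_3)=0$ are not covered.

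\begin{thebibliography}{99}
\bibitem{CZ} G. Cognola and S. Zerbini, \emph{Generalized modified gravity models: the stability issue}, arXiv preprint (November 2008); see also Int. J. Theor. Phys. \textbf{47} (2008) 3186.
\bibitem{FN} V. Faraoni and S. Nadeau, Phys. Rev. D \textbf{72} (2005) 124005.
\bibitem{HOW} A. Hindawi, B. A. Ovrut and D. Waldram, Phys. Rev. D \textbf{53} (1996) 5597.
\bibitem{BCMV} P. Bueno, P. A. Cano, V. S. Min and M. R. Visser, Phys. Rev. D \textbf{95} (2017) 044010.
\bibitem{BH} J. D. Barrow and S. Hervik, Phys. Rev. D \textbf{74} (2006) 124017.
\bibitem{DT} A. De Felice and T. Tanaka, Prog. Theor. Phys. \textbf{124} (2010) 503.
\bibitem{PDS} M. C. Pookkillath, A. De Felice and A. A. Starobinsky, JCAP \textbf{07} (2020) 041.
\bibitem{PM} C. Pastor-Marcos, arXiv:2612.35122.
\bibitem{Fr} H. Friedrich, Commun. Math. Phys. \textbf{107} (1986) 587.
\bibitem{Ri} H. Ringstr\"om, Invent. Math. \textbf{173} (2008) 123.
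\bibitem{RS} I. Rodnianski and J. Speck, J. Eur. Math. Soc. \textbf{15} (2013) 2369.
\bibitem{No} D. R. Noakes, J. Math. Phys. \textbf{24} (1983) 1846.
\bibitem{FHK} P. Figueras, A. Held and \'A. D. Kov\'acs, arXiv:2407.08775.
\bibitem{TAB} F. Thaalba, F. Abalos and M. Bezares, arXiv:2607.11879.
\bibitem{GS} M. H. Goroff and A. Sagnotti, Nucl. Phys. B \textbf{266} (1986) 709.
\bibitem{Ka} K. Kajitani, \emph{Local solution of Cauchy problem for nonlinear hyperbolic systems in Gevrey classes}, Hokkaido Math. J. \textbf{12} (1983) 434.
\bibitem{Br} M. D. Bronshtein, \emph{The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity}, Trudy Moskov. Mat. Obshch. \textbf{41} (1980) 83.
\bibitem{CR} F. Colombini and J. Rauch, \emph{Sharp finite speed for hyperbolic problems well posed in Gevrey classes}, Comm. Partial Differential Equations \textbf{36} (2011) 1.
\bibitem{CNR} F. Colombini, T. Nishitani and J. Rauch, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019) 217.
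\bibitem{BKL} J. Bricmont, A. Kupiainen and G. Lin, Comm. Pure Appl. Math. \textbf{47} (1994) 893.
\bibitem{St} A. A. Starobinsky, JETP Lett. \textbf{37} (1983) 66.
\bibitem{LM} P. D. Lax, Duke Math. J. \textbf{24} (1957) 627; S. Mizohata, J. Math. Kyoto Univ. \textbf{1} (1961) 109.
\bibitem{Me} G. M\'etivier, Contemp. Math. \textbf{368} (2005) 337; B. Morisse, Ann. H. Lebesgue \textbf{3} (2020) 1195.
\bibitem{DH} I. T. Drummond and S. J. Hathrell, Phys. Rev. D \textbf{22} (1980) 343.
\end{thebibliography}

\end{document}
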